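\documentclass[12pt,a4paper,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the structure of almost perfect additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{additive complements; counting function; unique representation; mixed radix expansion.}
\subjclass[2020]{Primary: 11B13, 11B34, 05B10.}

\begin{abstract}
We determine all infinite additive complements $A$ and $B$ for which $A(x)B(x)-x$ does not tend to $+\infty$. They are exactly the pairs representing every large integer once, and each is built from a factorization of a finite cyclic group and a pair of perfect complements. This gives the exact set of values of
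$$
 \limsup_{x\to+\infty}\frac{A(x)B(x)}{x}
$$
which force $A(x)B(x)-x\to+\infty$. The results extend those of Yang and Zhao and of van Doorn, Liu and Tang, and settle a conjecture and a question of the latter authors.
\end{abstract}

\maketitle

\section{Introduction}

For $X\subseteq\N=\{0,1,2,\dots\}$, let $X(x)$ be the number of elements of $X$ not exceeding $x$. Given infinite sets $A,B\subseteq\N$, put
\[
 r(n)=\#\{(a,b)\in A\times B:\ a+b=n\}.
\]
We say that $A$ and $B$ are \emph{additive complements} if $r(n)\ge1$ for all large $n$, and \emph{perfect complements} if $r(n)=1$ for all $n\in\N$. We are concerned with the relation between the quantity
\[
 \lambda(A,B)=\limsup_{x\to+\infty}\frac{A(x)B(x)}{x}
\]
and the property
\begin{equation}\label{toinfty}
 A(x)B(x)-x\rightarrow+\infty\qquad(x\to+\infty).
\end{equation}
Following \cite{DLT}, additive complements which fail \eqref{toinfty} are called \emph{almost perfect}.

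In answer to a question of Hanani and Erd\H{o}s \cite{Erdos}, Danzer \cite{Danzer} found additive complements with $\lambda(A,B)=1$. He conjectured that all such pairs satisfy \eqref{toinfty}, and S\'ark\"ozy and Szemer\'edi \cite{SS} confirmed this. Fang and Chen obtained \eqref{toinfty} when $\lambda(A,B)<5/4$ or $\lambda(A,B)>2$ in \cite{FC1}, and when $\lambda(A,B)<3-\sqrt3$ in \cite{FC3}. Yang and Zhao \cite{YZ} reached $\lambda(A,B)<4/3$. Soon afterwards van Doorn, Liu and Tang \cite{DLT} reached $\lambda(A,B)<3/2$, as conjectured by Chen; they also report another proof by Zhang. An example of Chen and Fang \cite{CF2} shows that \eqref{toinfty} may fail at the value $3/2$. It was conjectured in \cite[Conjecture 1.3]{DLT} that \eqref{toinfty} holds again for $3/2<\lambda(A,B)<8/5$.

The basic examples of almost perfect complements come from digit expansions. Let $q_1,q_2,\dots\ge2$ be integers, and let $Q_0=1$ and $Q_i=q_1\cdots q_i$. For $I\subseteq\N$, let $E_I$ be the set of all finite sums
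\[
 \sum_{i\in I}\varepsilon_iQ_i,\qquad \varepsilon_i\in\{0,1,\dots,q_{i+1}-1\}.
\]
By a theorem of de Bruijn \cite{deBruijn} (see also \cite[Theorem 1.1]{FS}), the perfect complements are, up to order, the pairs
\begin{equation}\label{perfect}
 E_{\{0,2,4,\dots\}},\qquad E_{\{1,3,5,\dots\}}.
\end{equation}
Ma \cite[Lemma 2.1]{Ma} showed that for this pair
\[
 \lambda=\limsup_{k\to+\infty}\frac{2}{1+\Delta_k},\qquad
 \Delta_k=\frac1{q_k}-\frac1{q_kq_{k-1}}+\dots+\frac{(-1)^{k-1}}{q_k\cdots q_1}.
\]
Let $\mathfrak L\subseteq[3/2,2]$ be the set of all these values. B\'ar\'any, Fang and S\'andor \cite{BFS} proved that $\mathfrak L$ is closed, contains $[7/4,2]$, and meets $[3/2,17/10]$ in a set of measure zero. They also proved that its elements below $\gamma_0=1.6268\dots$ form an explicit sequence
\begin{equation}\label{sequence}
 \frac32<\frac85<\frac{13}8<\frac{109}{67}<\cdots
\end{equation}
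converging to $\gamma_0$. Our first result says that $\mathfrak L$ is the exact exceptional set for arbitrary additive complements.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be additive complements with
\[
 \limsup_{x\to+\infty}\frac{A(x)B(x)}{x}\notin\mathfrak L .
\]
Then \eqref{toinfty} holds. Conversely, every element of $\mathfrak L$ equals $\lambda(A,B)$ for some additive complements which fail \eqref{toinfty}.
\end{theorem}

In particular, \eqref{toinfty} holds whenever $\lambda(A,B)$ is less than $\gamma_0$ and is not a term of \eqref{sequence}. This contains the conjecture of \cite{DLT}. We deduce Theorem \ref{thm:main} from a complete classification. Here $mE=\{me:\ e\in E\}$.

\begin{theorem}\label{thm:structure}
For infinite sets $A,B\subseteq\N$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $A$ and $B$ are additive complements and \eqref{toinfty} fails.
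\item $r(n)=1$ for all sufficiently large $n$.
\item There are an integer $m\ge1$, finite sets $C,D\subseteq\N$ and perfect complements $E,F$ such that $(c,d)\mapsto c+d$ is a bijection from $C\times D$ to $\Z/m\Z$, and
\[
 A=C+mE,\qquad B=D+mF.
\]
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) goes back to \cite{SS}, and the construction in (iii) is given in the final section of \cite{DLT}. What is new is (ii)$\Rightarrow$(iii). It answers the question, posed in the same section of \cite{DLT}, whether (ii) implies (i). It also shows that almost perfect complements have $r(n)\le1$ for every $n$, a point left open there.

We record two further consequences. In the example of \cite{CF2}, $A(x)B(x)-x=1$ infinitely often. It turns out that a finite lower limit is determined by the least elements of the two sets.

\begin{theorem}\label{thm:liminf}
Let $A$ and $B$ be additive complements which fail \eqref{toinfty}. Then, as $x$ runs through the integers,
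\[
 \liminf_{x\to+\infty}\big(A(x)B(x)-x\big)=1-\max(\min A,\min B).
\]
\end{theorem}

The classification also extends to any finite number of summands, which gives an asymptotic form of de Bruijn's theorem.

\begin{theorem}\label{thm:several}
For $h\ge2$ and infinite sets $A_1,\dots,A_h\subseteq\N$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $A_1+\dots+A_h$ contains all large integers, and $A_1(x)\cdots A_h(x)-x$ does not tend to $+\infty$.
\item Every large integer is uniquely of the form $a_1+\dots+a_h$ with $a_j\in A_j$.
\item There are an integer $m\ge1$, finite sets $C_1,\dots,C_h\subseteq\N$, integers $q_1,q_2,\dots\ge2$ and a partition of $\N$ into infinite sets $I_1,\dots,I_h$ such that addition is a bijection from $C_1\times\dots\times C_h$ to $\Z/m\Z$, and $A_j=C_j+mE_{I_j}$ for each $j$.
\end{enumerate}
\end{theorem}

Section 2 collects some elementary facts. The main work is in Section 3, where we show that under condition (ii) of Theorem \ref{thm:structure} each set starts afresh after every long gap. As in \cite{YZ} and \cite{DLT}, we compare the sums $a+b$ with the differences $a-b$. Our comparison is an exact identity localized at a single gap, and it needs no information on $A(x)B(x)$. Theorem \ref{thm:structure} is proved in Section 4, and the other theorems in Section 5.

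\section{Preparations}

From now on, intervals are intervals of integers. For $X\subseteq\N$ and $x\in\N$, write
\[
 X_{<x}=X\cap[0,x),\qquad X^{(x)}=(X-x)\cap\N,\qquad f_X=\sum_{n\in X}z^n\in\Z[[z]].
\]
A \emph{gap} of $X$ is a pair $a<x$ of consecutive elements of $X$, and its \emph{length} is $x-a$. We first recall the proofs of the two known implications.

\begin{lemma}\label{lem:easy}
In Theorem \ref{thm:structure}, {\upshape(iii)} implies {\upshape(i)}, and {\upshape(i)} implies {\upshape(ii)}.
\end{lemma}

\begin{proof}
Assume (iii). For $n\ge\max C+\max D$, choose $(c,d)\in C\times D$ with $c+d\equiv n\pmod m$. Then $(n-c-d)/m\in E+F$, so $n\in A+B$. By \eqref{perfect} we have $E(Q_k-1)F(Q_k-1)=Q_k$. Hence, for $x=mQ_k-1$,
\[
 A(x)B(x)\le |C||D|Q_k=x+1,
\]
and (i) follows.

Assume (i). For $x\in\N$ we have $\sum_{n=0}^x(r(n)-1)<A(x)B(x)-x$. The left side is an integer which is nondecreasing for large $x$, and the right side is bounded above along a sequence tending to infinity. So the left side is eventually constant, which is (ii).
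\end{proof}

In proving (ii)$\Rightarrow$(iii) we may translate $A$ and $B$ so that both contain $0$. Accordingly, we call $(A,B)$ \emph{admissible} if $A$ and $B$ are infinite, $0\in A\cap B$, and for some integer $n_0\ge1$,
\begin{equation}\label{unique}
 r(n)=1\qquad(n\ge n_0).
\end{equation}
We call a pair of sets \emph{direct} if no integer has two representations as a sum of an element of each. In the rest of this section and in Sections 3 and 4, $(A,B)$ is an admissible pair. Constants, and the meaning of ``sufficiently large'', may depend on $A$, $B$ and $n_0$. Put
\[
 S=A+B,\qquad d(t)=\#\{(a,b)\in A\times B:\ a-b=t\}\quad(t\in\Z).
\]
The next observation is taken from \cite[Lemma 2.1]{YZ}.

\begin{lemma}\label{lem:diff}
We have $d(t)\le1$ for $|t|\ge n_0$, and for all $t$ if $(A,B)$ is direct. For each $H$, only finitely many $(a,b)\in A\times B$ satisfy $|a-b|\le H$.
\end{lemma}

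\begin{proof}
If two distinct pairs satisfy $a-b=a'-b'$, then $a+b'=a'+b$ has two representations. This is impossible for a direct pair, and in general it forces $a,b,a',b'<n_0$. All the assertions follow.
\end{proof}

\begin{lemma}\label{lem:sparse}
For each $\ell$, every sufficiently long interval in $\N$ contains $\ell$ consecutive integers outside $A$. The same holds for $B$. In particular, both sets have arbitrarily long gaps.
\end{lemma}

\begin{proof}
For $t,L\in\N$,
\[
 \big|A\cap[t,t+L)\big|\,B(L)\le\sum_{t\le n<t+2L}r(n)\le 2L+n_0^2 .
\]
Since $B$ is infinite, $|A\cap[t,t+L)|=o(L)$ as $L\to+\infty$, uniformly in $t$. This gives the assertion for $A$, and the case of $B$ is symmetric.
\end{proof}

\section{The structure after a long gap}

Let $a<x$ be a gap of $A$, of length $g=x-a$. Put
\[
 A^-=A\cap[0,a],\qquad A^+=A\setminus A^-,\qquad U=A^-+B,\qquad W=A^++B.
\]
For $n\ge n_0$, let $n=\alpha(n)+\beta(n)$ be the unique representation with $\alpha(n)\in A$ and $\beta(n)\in B$. Such an $n$ lies in exactly one of $U$ and $W$, and
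\begin{equation}\label{beta}
 \beta(n)\le n-x\quad(n\in W),\qquad \beta(n)\ge n-a\quad(n\in U).
\end{equation}
For $Y\in\N$, put $B^-=B\cap[0,Y]$ and $B^+=B\setminus B^-$. Let $N(k,Y)$ be the number of quadruples $(u,v,u',v')\in A^-\times B^-\times A^+\times B^+$ with
\[
 |(u'+v)-(u+v')|=k .
\]
Consider a pair of integers $n,n'\ge n_0$ satisfying
\begin{equation}\label{pair}
 n\in W,\qquad n'\in U,\qquad |n-n'|=k,\qquad \beta(n)\le Y<\beta(n').
\end{equation}
It yields such a quadruple, namely $(\alpha(n'),\beta(n),\alpha(n),\beta(n'))$, and the quadruple determines the pair. Thus at most $N(k,Y)$ pairs $(n,n')$ satisfy \eqref{pair}.

\begin{lemma}\label{lem:identity}
For $1\le k\le g$ and $Y\in\N$,
\begin{equation}\label{identity}
 N(k,Y)=\sum_{u\in A^-}\sum_{v\in B^-}\sum_{s=\pm k}\big(d(u-v+s)-r(u+v+s)\big).
\end{equation}
Consequently:
\begin{enumerate}[\upshape(a)]
\item $N(1,Y)\le K$, where $K\ge1$ is independent of the gap and of $Y$;
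\item if $(A,B)$ is direct and $n_0\le k\le g$, then $N(k,Y)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the quadruples $(u,v,u',v')\in A^-\times B^-\times A\times B$, let $\mathcal D$ and $\mathcal R$ be the sets defined respectively by
\[
 |(u'-v')-(u-v)|=k\qquad\text{and}\qquad |(u'+v')-(u+v)|=k .
\]
Both sets are finite, the first by Lemma \ref{lem:diff}. The right side of \eqref{identity} is $|\mathcal D|-|\mathcal R|$.

We divide the quadruples into three classes. In the class $v'\in B^-$, exchanging $v$ and $v'$ is a bijection between the members of $\mathcal D$ and those of $\mathcal R$. In the class $u'\in A^-$, $v'\in B^+$, exchanging $u$ and $u'$ is such a bijection. The remaining class is $u'\in A^+$, $v'\in B^+$. It contains exactly $N(k,Y)$ members of $\mathcal D$. It contains no member of $\mathcal R$, because there $(u'+v')-(u+v)\ge g+1>k$. This proves \eqref{identity}.

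Let $k=1$. If $|u-v|>n_0$, then $d(u-v\pm1)\le1=r(u+v\pm1)$. By Lemma \ref{lem:diff}, only finitely many $(u,v)\in A\times B$ have $|u-v|\le n_0$, and each contributes a finite amount. This gives (a).

In case (b), each term of \eqref{identity} is at most $1$, and it is positive only if $u+v+s\notin S$. As $k\ge n_0$, we have $S+k\subseteq S$. So a positive term requires that $s=-k$ and that $u+v$ be the least element of $S$ in its residue class modulo $k$. Since the pair is direct, there are at most $k$ such $(u,v)$.
\end{proof}

\begin{lemma}\label{lem:intervals}
If $g>n_0$, then $W\cap[x,x+g-2]$ is a union of at most $K$ intervals.
\end{lemma}

\begin{proof}
Let $n$ be the first element of a maximal interval of this set. Then $n-1\notin W$ and $n-1\ge n_0$, so $n-1\in U$. By \eqref{beta}, $\beta(n)\le g-2<\beta(n-1)$. Hence $(n,n-1)$ satisfies \eqref{pair} with $k=1$ and $Y=g-2$. Now apply Lemma \ref{lem:identity}(a).
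\end{proof}

The bound in Lemma \ref{lem:identity}(b) is already attained by pairs close to $x$. This leaves no room for $U$ a little further on.

\begin{lemma}\label{lem:window}
Suppose that $(A,B)$ is direct and $g$ is sufficiently large. Then $[x+n_0,x+g)\subseteq W$. Moreover,
\begin{equation}\label{noB}
 B\cap[g+n_0,2g)=\varnothing,\qquad B\cap[x+n_0,x+g)=\varnothing .
\end{equation}
\end{lemma}

\begin{proof}
Fix $H\in\N$ with $B(H)\ge2n_0K$, and let $g\ge H+3n_0$. Since $x+B\subseteq W$, the set $W\cap[x,x+H]$ has at least $2n_0K$ elements. By Lemma \ref{lem:intervals} it contains $2n_0$ consecutive integers.

Let $n_0\le k<2n_0$. Then $W$ meets all residue classes modulo $k$, and its least elements $w_1,\dots,w_k$ in these classes lie in $[x,x+H]$. We have $w_i-k\notin W$ and $w_i-k\ge n_0$, so $w_i-k\in U$. By \eqref{beta},
\[
 \beta(w_i)\le H,\qquad \beta(w_i-k)\ge g-k\qquad(1\le i\le k).
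\]
We claim that
\begin{equation}\label{closed}
 n\in W,\quad n+k<x+g\quad\Longrightarrow\quad n+k\in W.
\end{equation}
Suppose instead that $n+k\in U$. Take $Y=\max(H,n-x)$, so that $Y<g-k$. By \eqref{beta}, $\beta(n)\le Y$ and $\beta(n+k)\ge g+k>Y$. Thus the $k+1$ distinct pairs
\[
 (w_1,w_1-k),\ \dots,\ (w_k,w_k-k),\ (n,n+k)
\]
all satisfy \eqref{pair}. This contradicts Lemma \ref{lem:identity}(b), and \eqref{closed} is proved.

Now $x\in W$, and every integer not less than $n_0$ is a sum of integers from $[n_0,2n_0)$. So \eqref{closed} gives $[x+n_0,x+g)\subseteq W$. This interval is therefore disjoint from $U$, which contains both $a+B$ and $B$. We obtain \eqref{noB}.
\end{proof}

\begin{lemma}\label{lem:restart}
Suppose that $(A,B)$ is direct and $g$ is sufficiently large. Then
\[
 A\cap[x,x+g)=x+A_{<g}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the finite family of sets $T$ with $\{0\}\cup[n_0,+\infty)\subseteq T\subseteq\N$. Let $\mathcal F$ be the family of all $X\subseteq\N$ with $f_Xf_B=f_T$ for some $T\in\mathcal T$. Since $f_B$ is invertible in $\Z[[z]]$, the family $\mathcal F$ is finite, and it contains $A$. Each $X\in\mathcal F$ is infinite, because $B$ has arbitrarily long gaps. So $(X,B)$ is a direct admissible pair with the same $n_0$. Moreover,
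\[
 P_X=(1-z)f_Xf_B
\]
is a polynomial of degree at most $n_0$ with constant term $1$, and it determines $X$.

\smallskip
\emph{Step 1.} We show that if $X\in\mathcal F$ has a gap of sufficiently large length $g'$ ending at $x'$, then
\begin{equation}\label{star}
 f_{X^{(x')}}\equiv f_{X^*}\pmod{z^{g'}}\qquad\text{for some }X^*\in\mathcal F .
\end{equation}
By Lemma \ref{lem:window}, applied to the finitely many pairs $(X,B)$, the set $X^{(x')}+B$ contains $[n_0,g')$. It also contains $0$, and the pair $(X^{(x')},B)$ is direct. Hence $f_{X^{(x')}}\equiv f_T/f_B\pmod{z^{g'}}$ for some $T\in\mathcal T$. There are only finitely many series $f_T/f_B$. So, for large $g'$, any one of them whose first $g'$ coefficients lie in $\{0,1\}$ has all its coefficients in $\{0,1\}$. This proves \eqref{star}.

\smallskip
\emph{Step 2.} We show that every $X\in\mathcal F$ has a gap of length at least $g-n_0$ ending at the given point $x$, and that
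\begin{equation}\label{tails}
 P_Af_{X^{(x)}}=P_Xf_{A^{(x)}} .
\end{equation}
Write $P_A=p_0+\dots+p_ez^e$, where $p_0p_e\ne0$ and $e\le n_0$. Comparing coefficients in the identity $P_Af_X=P_Xf_A$, we find
\[
 \sum_{i=0}^{e}p_i\ind_X(n-i)=0\qquad(a+n_0<n<x).
\]
For large $g$, Lemma \ref{lem:sparse} applied to $(X,B)$ shows that $\ind_X$ vanishes at $n_0$ consecutive points of $(a+n_0,x)$. The recurrence can be solved both forwards and backwards from these points, so $\ind_X$ vanishes on all of $(a+n_0,x)$. Now rewrite the same identity as
\[
 P_Af_{X_{<x}}-P_Xf_{A_{<x}}=z^x\big(P_Xf_{A^{(x)}}-P_Af_{X^{(x)}}\big).
\]
The left side has degree at most $a+2n_0<x$. Hence both sides vanish, which is \eqref{tails}. The constant terms in \eqref{tails} show that $x\in X$, and this completes the step.

\smallskip
\emph{Step 3.} By Step 1, fix $A^*\in\mathcal F$ with $f_{A^{(x)}}\equiv f_{A^*}\pmod{z^g}$. By Steps 1 and 2, for each $X\in\mathcal F$ there is $X^*\in\mathcal F$ with $f_{X^{(x)}}\equiv f_{X^*}\pmod{z^{g-n_0}}$. Multiplying \eqref{tails} by $(1-z)f_B$, we get
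\[
 P_AP_{X^*}\equiv P_XP_{A^*}\pmod{z^{g-n_0}} .
\]
Both sides have degree at most $2n_0$, so they are equal when $g>3n_0$. Therefore multiplication by $\rho=P_{A^*}/P_A$ maps the finite set $\{P_X:X\in\mathcal F\}$ into itself. It follows that $\rho^j=1$ for some $j\ge1$. Since $\rho\in1+z\Z[[z]]$, this forces $\rho=1$. Thus $A^*=A$, as required.
\end{proof}

Finally, we remove the hypothesis of directness from Lemmas \ref{lem:window} and \ref{lem:restart}.

\begin{lemma}\label{lem:direct}
Every admissible pair is direct.
\end{lemma}

\begin{proof}
Choose gaps $a_j<x_j$ of $A$ whose lengths tend to infinity. After passing to a subsequence, the indicator functions of the sets $A^{(x_j)}$ converge pointwise to that of a set $X$, and $0\in X$. The pair $(X,B)$ is direct, since two representations of $n$ in $X+B$ would give $r(x_j+n)\ge2$ for all large $j$.

By Lemma \ref{lem:intervals}, $(X+B)\cap[0,H]$ is a union of at most $K$ intervals for every $H$. As $X+B$ is infinite, it contains all large integers. Then $X$ is infinite, because $B$ has arbitrarily long gaps. Thus $(B,X)$ is a direct admissible pair, possibly with another value of $n_0$.

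Apply Lemma \ref{lem:restart} to $(B,X)$ and to long gaps of $B$. For each $n\in\N$ we obtain arbitrarily large $t$ with $t+B_{<n+1}\subseteq B$. Hence $r(n)\le r(n+t)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

By Lemma \ref{lem:direct}, we have $f_Af_B=f_S$, and all results of Section 3 apply to both $(A,B)$ and $(B,A)$. We first show that a gap $a<x$ of one set, with $x$ roughly at least $2a$, leads to a gap of the same kind in the other set.

\begin{lemma}\label{lem:step}
There is a constant $M\ge n_0$ with the following property. Let $a<x$ be a gap of $A$ with $a\ge M$ and $2a\le x+2n_0$, and let $b<y$ be the gap of $B$ with $b<x\le y$. Then $a<b$, $x<y$, $2b<y$, and
\begin{equation}\label{exact}
 f_{A_{<x}}f_{B_{<x}}=(1-z^x)f_S .
\end{equation}
The same holds with $A$ and $B$ interchanged.
\end{lemma}

\begin{proof}
The length $g=x-a$ satisfies $g\ge a-2n_0$ and $2g\ge x-2n_0$. Take $M\ge3n_0$ so large that Lemmas \ref{lem:window} and \ref{lem:restart} apply. By Lemma \ref{lem:diff}, we may also assume that no element of $B$ is within distance $2n_0+1$ of $a$ or of $x$. Together with \eqref{noB}, this shows that
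\[
 B\cap[g+n_0,x+g)=\varnothing .
\]
The last interval contains $x$, so $b<g+n_0$ and $y\ge x+g$. Hence $x<y$ and
\[
 2b<2g+2n_0\le x+g\le y .
\]
Since $x-1\in S$, we have $a+b\ge x-1$. Thus $b\ge g-1\ge a-2n_0-1$, and then $b>a$ by the choice of $M$.

Modulo $z^{x+g}$ we have $f_{B_{<x}}\equiv f_B$, and Lemma \ref{lem:restart} gives $f_{A_{<x}}\equiv(1-z^x)f_A$. So \eqref{exact} holds modulo $z^{x+g}$. Its left side has degree $a+b<x+n_0$. By \eqref{unique}, its right side is also a polynomial of degree less than $x+n_0$. As $g\ge n_0$, the two sides are equal. The last assertion follows by symmetry, after enlarging $M$.
\end{proof}

\begin{lemma}\label{lem:chain}
There are integers $n_0\le x_0<x_1<\cdots$, each dividing the next, such that \eqref{exact} holds for every $x=x_i$ and the following is true. For even $i$,
\begin{equation}\label{block}
 x_i\in A,\qquad B\cap[x_i,x_{i+1})=\varnothing,\qquad
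 f_{A_{<x_{i+1}}}=f_{A_{<x_i}}\frac{1-z^{x_{i+1}}}{1-z^{x_i}} .
\end{equation}
For odd $i$, \eqref{block} holds with $A$ and $B$ interchanged.
\end{lemma}

\begin{proof}
Take a gap of $B$ of large length $g$. By Lemma \ref{lem:window} for $(B,A)$, the set $A$ misses $[g+n_0,2g)$. So $A$ has a gap $a<x$ with $a<g+n_0$ and $x\ge2g$. If $g$ is large enough, this gap satisfies the hypotheses of Lemma \ref{lem:step}. The gap of $B$ produced by that lemma satisfies them again, and so on.

Discarding the first two gaps, we obtain gaps $s_i<x_i$ for $i\ge0$, belonging to $A$ for even $i$ and to $B$ for odd $i$. They satisfy $2s_i<x_i<x_{i+1}$, and \eqref{exact} holds at each $x_i$. The first two assertions in \eqref{block} hold by construction.

Let $i$ be even, the other case being symmetric. Write $s=s_i$, $x=x_i$ and $y=x_{i+1}$. Since $B_{<y}=B_{<x}$, the identities \eqref{exact} at $x$ and $y$ give
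\[
 (1-z^x)f_{A_{<y}}=(1-z^y)f_{A_{<x}},
\]
which is the third assertion. It remains to prove that $x\mid y$. Reducing the last identity modulo $z^x-1$, we see that the image of $A_{<x}$ in $\Z/x\Z$ is invariant under translation by $y$. As $0\in A_{<x}\subseteq[0,s]$, we have $y\equiv u\pmod x$ for some $0\le u\le s$. Then $s+u$ is congruent to an element of $A_{<x}$. But $s\le s+u\le2s<x$, so $u=0$.
\end{proof}

For $x\ge n_0$ we have $x+S\subseteq S$. So $(1-z^x)f_S$ is the generating function of the set of least elements of $S$ in the residue classes modulo $x$. Hence \eqref{exact} implies that
\begin{equation}\label{bijection}
 \text{addition is a bijection from }A_{<x_i}\times B_{<x_i}\text{ to }\Z/x_i\Z .
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{thm:structure}.} By Lemma \ref{lem:easy}, it suffices to prove (iii) for an admissible pair, since translations of $A$ and $B$ can be absorbed into $C$ and $D$. In the notation of Lemma \ref{lem:chain}, put
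\[
 m=x_0,\qquad C=A_{<m},\qquad D=B_{<m},\qquad q_{i+1}=x_{i+1}/x_i .
\]
Then $x_i=mQ_i$. Let $E,F$ be the perfect complements \eqref{perfect}. From \eqref{block} we obtain
\[
 f_A=f_C\prod_{i\text{ even}}\frac{1-z^{mQ_{i+1}}}{1-z^{mQ_i}}=f_Cf_{mE},
\]
and likewise $f_B=f_Df_{mF}$. Thus $A=C+mE$ and $B=D+mF$. The required property of $C$ and $D$ is the case $i=0$ of \eqref{bijection}. \qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:liminf} and \ref{thm:several}}

\noindent{\it Proof of Theorem \ref{thm:main}.} Suppose that \eqref{toinfty} fails, and write $A$ and $B$ as in Theorem \ref{thm:structure}(iii). The elements of $C$ are distinct modulo $m$, so
\[
 A(x)=\sum_{c\in C}E\Big(\frac{x-c}{m}\Big)=|C|\,E(x/m)+O(1).
\]
Similarly $B(x)=|D|\,F(x/m)+O(1)$. Since $E$ and $F$ are infinite and $|C||D|=m$,
\[
 \frac{A(x)B(x)}{x}=(1+o(1))\frac{E(x/m)F(x/m)}{x/m}.
\]
Therefore $\lambda(A,B)=\lambda(E,F)\in\mathfrak L$. Conversely, each element of $\mathfrak L$ is attained by perfect complements, and these fail \eqref{toinfty} by Lemma \ref{lem:easy}. \qed

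\medskip
\noindent{\it Proof of Theorem \ref{thm:liminf}.} First suppose that $0\in A\cap B$. Then $(A,B)$ is admissible, and we take $x_i$ from Lemma \ref{lem:chain}. We claim that
\begin{equation}\label{lower}
 A(x)B(x)\ge x+1\qquad\text{for all large integers }x .
\end{equation}
Let $x_i\le x<x_{i+1}$ with $i\ge1$. We treat even $i$; for odd $i$, interchange $A$ and $B$. Write $x=jx_i+t$ with $0\le t<x_i$. By \eqref{block}, $B(x)=|B_{<x_i}|$ and $A(x)=j|A_{<x_i}|+A(t)$. So \eqref{bijection} gives
\[
 A(x)B(x)=jx_i+A(t)B(x),
\]
and we need $A(t)B(x)\ge t+1$. There are three cases.
\begin{itemize}
\item If $B(t)=B(x)$, then $t\ge x_{i-1}$, because $x_{i-1}\in B$. As $A$ misses $[x_{i-1},x_i)$, we have $A(t)=|A_{<x_i}|$. Thus $A(t)B(x)=x_i\ge t+1$.
\item If $B(t)<B(x)$ and $A(t)\ge n_0$, then $A(t)B(x)\ge A(t)B(t)+n_0\ge t+1$ by \eqref{unique}.
\item If $A(t)<n_0$, then $t$ is bounded, and $B(x)\ge t+1$ for large $x$.
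\end{itemize}
This proves \eqref{lower}.

In general, let $a_0=\min A$ and $b_0=\min B$, where we may assume $a_0\ge b_0$. Apply the above to $A'=A-a_0$ and $B'=B-b_0$. For large integers $x$,
\[
 A(x)B(x)=A'(x-a_0)B'(x-b_0)\ge A'(x-a_0)B'(x-a_0)\ge x+1-a_0 .
\]
Now take $x=x_i+a_0-1$ with $i$ large and even. Since $B'$ misses $[x_i,2x_i)$, we get $A(x)B(x)=|A'_{<x_i}||B'_{<x_i}|=x_i=x+1-a_0$. So the lower limit equals $1-a_0$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:several}.} The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are proved exactly as in Lemma \ref{lem:easy}. Assume (ii). After translation, every $A_j$ contains $0$. Put $B_j=\sum_{l\ne j}A_l$. Then $(A_j,B_j)$ is admissible, and $A_l\subseteq B_j$ for $l\ne j$.

Apply Lemma \ref{lem:chain} to $(A_j,B_j)$, and call the intervals $[x_i,x_{i+1})$ with $i$ even the \emph{blocks} of $A_j$. From the start of its first block onwards, $A_j$ is contained in the union of its blocks. A block $[x,y)$ of $A_j$ satisfies
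\[
 x\mid y,\qquad x\in A_j,\qquad y\in B_j,\qquad B_j\cap[x,y)=\varnothing .
\]
In particular, no block contains the left endpoint of another block. So the blocks of all the sets are pairwise disjoint. As $y\ge2x$ for each block, the right endpoints of two distinct blocks differ by a factor of at least $2$.

Let $[x,y)$ be a block of $A_j$ lying to the right of the first block of every $A_l$. We claim that another block starts at $y$. Write $y=\sum_{l\ne j}a_l$ with $a_l\in A_l$, and suppose that every $a_l$ is less than $y$. Then $a_l<x$, since $A_l$ misses $[x,y)$. Hence $a_l<y_l$, where $y_l\le x$ is the right endpoint of the last block of $A_l$ to the left of $x$. It follows that
\[
 y<\sum_{l\ne j}y_l<x+\frac x2+\frac x4+\dots=2x,
\]
which is impossible. So $y\in A_l$ for some $l\ne j$. Then $y$ lies in a block of $A_l$, and by disjointness this block starts at $y$. The claim is proved.

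Consequently there are $m\ge1$ and $q_1,q_2,\dots\ge2$ such that the blocks meeting $[m,+\infty)$ are exactly the intervals $[mQ_i,mQ_{i+1})$, $i\ge0$. Let $I_j$ be the infinite set of those $i$ for which this is a block of $A_j$, and let $C_j=A_j\cap[0,m)$. By \eqref{block},
\[
 f_{A_j}=f_{C_j}\prod_{i\in I_j}\frac{1-z^{mQ_{i+1}}}{1-z^{mQ_i}},
\]
so $A_j=C_j+mE_{I_j}$. Multiplying over $j$ gives
\[
 f_{A_1}\cdots f_{A_h}=\frac{f_{C_1}\cdots f_{C_h}}{1-z^m}.
\]
For large $n$, the coefficient of $z^n$ on the left is $1$. On the right it is the number of tuples in $C_1\times\dots\times C_h$ with sum congruent to $n$ modulo $m$. This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{BFS}
B.~B\'ar\'any, J.-H.~Fang and C.~S\'andor,
\emph{Lagrange-like spectrum of perfect additive complements},
arXiv:2301.04365.

\bibitem{deBruijn}
N.~G.~de Bruijn,
\emph{On number systems},
Nieuw Arch. Wisk. (3) \textbf{4} (1956), 15--17.

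\bibitem{CF2}
Y.-G.~Chen and J.-H.~Fang,
\emph{On additive complements, II},
Proc. Amer. Math. Soc. \textbf{139} (2011), 881--883.

\bibitem{Danzer}
L.~Danzer,
\emph{\"Uber eine Frage von G.~Hanani aus der additiven Zahlentheorie},
J. Reine Angew. Math. \textbf{214/215} (1964), 392--394.

\bibitem{DLT}
W.~van Doorn, B.~Liu and Q.~Tang,
\emph{On almost perfect additive complements},
arXiv:2610.35027.

\bibitem{Erdos}
P.~Erd\H{o}s,
\emph{Some unsolved problems},
Michigan Math. J. \textbf{4} (1957), 291--300.

\bibitem{FC1}
J.-H.~Fang and Y.-G.~Chen,
\emph{On additive complements},
Proc. Amer. Math. Soc. \textbf{138} (2010), 1923--1927.

\bibitem{FC3}
J.-H.~Fang and Y.-G.~Chen,
\emph{On additive complements. III},
J. Number Theory \textbf{141} (2014), 83--91.

\bibitem{FS}
J.-H.~Fang and C.~S\'andor,
\emph{On sets with sum and difference structure},
arXiv:2205.06553.

\bibitem{Ma}
F.-Y.~Ma,
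\emph{A note on additive complements},
arXiv:2205.04128.

\bibitem{SS}
A.~S\'ark\"ozy and E.~Szemer\'edi,
\emph{On a problem in additive number theory},
Acta Math. Hungar. \textbf{64} (1994), 237--245.

\bibitem{YZ}
Q.-H.~Yang and L.~Zhao,
\emph{On additive complements in natural numbers},
arXiv:2609.13900.

\end{thebibliography}
\end{document}
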